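\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[The flocking threshold for unidirectional flocks]{The sharp flocking threshold and stability of unidirectional flocks in Euler alignment systems}
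\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unidirectional solutions of the Euler alignment system are known to flock when the communication kernel has a fat tail. We remove this hypothesis and allow even compactly supported kernels. For connected flocks or positive kernels, one explicit number $\Lambda$, computed from the initial data, decides the outcome. The solution flocks exponentially if $\Lambda<1$, aligns but spreads if $\Lambda=1$, and fails to align if $\Lambda>1$. On the torus the first case always holds. We determine the limiting density and the limiting velocities by convex minimization, and we resolve the solution into countably many flocks and a dispersing part. The regimes $\Lambda<1$ and $\Lambda>1$ persist under general multi-dimensional perturbations, and in the former we locate the regularity threshold up to an error of optimal order.
\end{abstract}

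\maketitle

\section{Introduction and statement of main results}

We study the Euler alignment system
\begin{equation}\label{e:EA}
\left\{
\begin{aligned}
\p_t\rho+\n\cdot(\rho\bu)&=0,\\
\p_t\bu+\bu\cdot\n\bu&=\phi*(\rho\bu)-\bu\,(\phi*\rho),
\end{aligned}\right.
\qquad (\rho,\bu)|_{t=0}=(\rho_0,\bu_0),
\end{equation}
on $\DD=\R^n$ or $\T^n$, $n\ge1$. It is the hydrodynamic form of the Cucker--Smale model \cite{CS}. The kernel $\phi\ge0$ is even and smooth with bounded derivatives, and $\phi(0)>0$. On $\R^n$ it is also radial and non-increasing. The data satisfy $\bu_0\in C^k_b$ and $0\le\rho_0\in C^{k-1}_c$ for some $k\ge2$. We write
\[
\dmu=\rho_0\dd x,\qquad \Omega=\Supp\mu,\qquad M=\mu(\Omega)>0,\qquad \bar\bu=\frac1M\int\bu_0\dmu .
\]
Let $\cD(t)$ be the diameter of $\Supp\rho(t)$, and let $\cA(t)$ be the diameter of the set of velocities on it. A solution \emph{flocks strongly} if there is $\bar\rho\in W^{k-1,\infty}$ such that
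\[
\sup_{\Supp\rho(t)}\Big(|\bu-\bar\bu|+\sum_{j=1}^k|\n^j\bu|\Big)\lesssim e^{-\delta t},\qquad
|\rho(\cdot+t\bar\bu,t)-\bar\rho|_{C^\gamma}\lesssim e^{-\delta_\gamma t}\quad(0\le\gamma<k-1),
\]
with positive rates $\delta,\delta_\gamma$.

Lear and Shvydkoy \cite{LS} introduced the unidirectional solutions $\bu=u\,\bd$, where $\bd$ is a fixed unit vector. They showed that such a solution is global if and only if
\[
e_0:=\bd\cdot\n u_0+\phi*\rho_0\ge0,
\]
which extends the one-dimensional threshold of \cite{CCTT}. They proved strong flocking, extending \cite{ST}, for positive kernels with a fat tail:
\begin{equation}\label{e:fat}
\int_0^\infty\phi(r)\dd r=\infty .
\end{equation}
(That proof uses $e_0>0$ on $\Omega$; the concentration of mass caused by zeros of $e_0$ is described in \cite{LLST}.) They also proved stability on the torus under perturbations in one additional direction, of size $(\inf e_0)^4$. General perturbations were left open, and the limiting density was not identified.

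Without \eqref{e:fat} there are sufficient conditions for flocking \cite{HL,TT,MPT}, and algebraic alignment rates for local kernels on the circle \cite{DS}. Adeleke and Leslie \cite{AL} recently constructed unidirectional weak solutions, and gave sufficient conditions for flocking in terms of lateral communication. Exact criteria are known for finitely many agents on a line \cite{HPZ,HKPZ}. Clustering for the one-dimensional system \eqref{e:EA} is analyzed in \cite{LT,Gal}. These results use the ordering of the line, which is not available for $n\ge2$.

Our aim is an exact criterion in every dimension and for every tail. For a Borel set $A\subset\Omega$, with $A^c=\Omega\setminus A$, put
\[
P(A)=\int_A(u_0-\bar u)\dmu,\qquad
\Cp(A)=\int_A\int_{A^c}\kappa(a-b)\dmu(b)\dmu(a),\qquad
\kappa(z)=\int_0^\infty\phi(z+s\bd)\dd s .
\]
Here $P(A)$ is the excess momentum of $A$. The quantity $\Cp(A)\in[0,\infty]$ is the momentum that $A$ would hand to $A^c$ while sliding away to infinity. Define
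\begin{equation}\label{e:Lambda}
\Lambda=\inf\{\lambda>0:\ P(A)\le\lambda\Cp(A)\text{ for all }A\}.
\end{equation}
To exclude flocks made of pieces that never communicate, we use the condition
\begin{equation}\label{e:C}
\Omega\text{ is connected,}\quad\text{or}\quad\phi>0\text{ everywhere.}\tag{C}
\end{equation}
Finally, let $X(a,t)$ be the flow map, and set
\[
G(z,s)=\int_0^s\phi(z+\sigma\bd)\dd\sigma,\qquad
\cN\xi(a)=\int G\big(a-b,\xi(a)-\xi(b)\big)\dmu(b).
\]

\begin{theorem}\label{t:main}
Assume \eqref{e:C}, and let $\bu_0=u_0\bd$ with $e_0\ge0$. The global solution of \eqref{e:EA} behaves as follows.
\begin{itemize}
\item {\em [Flocking, $\Lambda<1$]}. The equation $\cN\bar\xi=u_0-\bar u$ has a unique solution $\bar\xi\in L^\infty(\mu)$ of mean zero. It is of class $C^k$ near $\Omega$, and with $\bar X(a)=a+\bar\xi(a)\bd$,
\[
\cA(t)+\max_{a\in\Omega}|X(a,t)-t\bar\bu-\bar X(a)|\lesssim e^{-\delta t}.
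\]
In particular the limiting density is $\bar\rho=\bar X_\#\mu$. The solution flocks strongly if and only if $e_0>0$ on $\Omega$.
\item {\em [Alignment without flocking, $\Lambda=1$]}. We have $\cA(t)\to0$, but $\int_0^\infty\cA\dd t=\infty$ and $\cD(t)\to\infty$.
\item {\em [No alignment, $\Lambda>1$]}. Both $\cA(t)$ and $\cD(t)/t$ converge to the same positive number.
\end{itemize}
On $\T^n$, and on $\R^n$ under \eqref{e:fat}, one always has $\Lambda=0$.
\end{theorem}

The last sentence recovers the flocking theorem of \cite{LS}. It also shows that on the torus a purely local kernel produces exponential strong flocking for all data with connected support and $e_0>0$, with no smallness assumption. For a thin tail on $\R^n$ all three cases occur. Indeed, take $u_0$ non-constant on $\Omega$ with $\bd\cdot\n u_0\ge0$. Then $0<\Lambda(u_0)<\infty$, and for every $\lambda>0$ the datum $\lambda u_0$ has $e_0\ge0$ and $\Lambda(\lambda u_0)=\lambda\Lambda(u_0)$.

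The next result describes the solution whether or not it flocks. It does not require \eqref{e:C}.

\begin{theorem}\label{t:split}
Let $\DD=\R^n$ and $\int_0^\infty\phi(r)\dd r<\infty$, and let $\bu_0=u_0\bd$ with $e_0\ge0$. Let $v_\infty$ be the unique minimizer in $L^2(\mu)$ of
\begin{equation}\label{e:ROF}
\frac12\int|g-u_0|^2\dmu+T(g),\qquad T(g)=\iint\kappa(a-b)\big(g(a)-g(b)\big)_+\dmu(a)\dmu(b).
\end{equation}
\begin{itemize}
\item {\em [Limiting velocities]}. The function $v_\infty$ is Lipschitz on $\Omega$, and it is constant if and only if $\Lambda\le1$. Both $\bu(X(a,t),t)$ and $X(a,t)/t$ converge to $v_\infty(a)\bd$, uniformly on $\Omega$.
\item {\em [Resolution into flocks]}. Up to null sets, $\Omega$ is a disjoint union of a set $\Omega_0$ and at most countably many sets $\Omega_j$, $j\ge1$, with the following properties. Put $\rho^j(t)=X(t)_\#(\mu|_{\Omega_j})$. For each $j\ge1$ there are a shift $s_j(t)$ and a measure $\bar\rho^j$ of mass $\mu(\Omega_j)$ such that
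\[
\rho^j(\cdot+s_j(t)\bd,t)\rightharpoonup\bar\rho^j,\qquad \lim_{t\to\infty}s_j(t)/t=v_\infty\ \text{ a.e. on }\Omega_j .
\]
The part $\rho^0$ disperses: $\sup_x\rho^0(B_R(x),t)\to0$ for every $R$. Distinct parts stop interacting: $\int(\phi*\rho^i)\,\rho^j\to0$ for $i\ne j$. If $\phi>0$, then $|s_i-s_j|\to\infty$ for distinct $i,j\ge1$.
\end{itemize}
\end{theorem}

We turn to velocities that are not unidirectional. On $\R^n$ we then solve \eqref{e:EA} on a moving neighborhood of the flock. This is natural, because $e_0$ typically tends to zero in the distant vacuum, where small perturbations create shocks that do not affect the flock.

\begin{theorem}\label{t:stab}
Assume \eqref{e:C}, and let $(\rho_0,u_0\bd)$ have $\Lambda<1$; no sign is imposed on $e_0$. On $\R^n$, let $K_0$ and $K$ be the closed $r$- and $2r$-neighborhoods of $\Omega$, for any sufficiently small $r>0$. On $\T^n$, suppose that $\Omega=\T^n$ or $\phi>0$, and let $K_0=K=\T^n$.

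There are $\e_0,C_*>0$ with the following property. Let $\tilde\rho_0$ be supported in the interior of $K_0$, and let $\tilde\bu_0=\tilde u_0\bd+\bw$, where $\bw$ is an arbitrary $C^k_b$ vector field. Write $\e=\|\bw\|_{C^1(K)}$ and $\tilde e_0=\bd\cdot\n\tilde u_0+\phi*\tilde\rho_0$, and suppose that
\begin{equation}\label{e:close}
\|\tilde\rho_0-\rho_0\|_{L^1}+\|\tilde u_0-u_0\|_{C^1(K)}+\e\le\e_0 .
\end{equation}
\begin{itemize}
\item {\em [Subcritical region]}. Suppose that $e_*:=\min_K\tilde e_0>C_*\e$ and, on $\R^n$, that $\tilde e_0\ge0$ on the convex hull of $K$. Then the solution is classical on $\tilde X(K_0,t)$ for all time and flocks strongly. Its component orthogonal to $\bd$ satisfies $|\n\tilde\bu^\perp|\le C\e\,e_*^{-1}e^{-\delta t}$ there.
\item {\em [Supercritical region]}. If $\min_{K_0}\tilde e_0<-C_*\e$, then the solution blows up in finite time.
\end{itemize}
On $\T^n$ with $\phi>0$, condition \eqref{e:close} is not needed. The constants then depend only on $\phi$, the mass, and an upper bound for $\|\tilde u_0\|_{C^1}+\e$.
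\end{theorem}

This answers the question of \cite{LS} on general perturbations. It also raises their admissible size from $(\inf e_0)^4$ to $c\inf e_0$, which is the optimal order (Remark~\ref{r:sharp}). The opposite regime is stable as well.

\begin{theorem}\label{t:open}
Let $\DD=\R^n$ and $\int_0^\infty\phi(r)\dd r<\infty$, and let $(\rho_0,u_0\bd)$ have $\Lambda>1$. For each compact $K\supset\Omega$ there are $\e_0,c>0$ such that, if $\Supp\tilde\rho_0\subset K$ and
$\|\tilde\rho_0-\rho_0\|_{L^1}+\|\tilde\bu_0-u_0\bd\|_{L^\infty(K)}\le\e_0$,
then $\tilde\cA(t)\ge c$ as long as the solution exists.
\end{theorem}

We do not obtain an exact threshold for data far from unidirectional. For such data, sufficient conditions for regularity are given in \cite{HeT,Tad,CCT}, and for breakdown in \cite{ChT}.

Several ideas used below are borrowed. The first-order reduction comes from \cite{HPZ,Les,LLST}, and a gradient flow formulation in one dimension is in \cite{Gal}. For finite networks with saturating interactions, cut conditions and a variational description of the clusters are due to De Smet and Aeyels \cite{DA} and to B\"urger, Zelazo and Allg\"ower \cite{BZA}. These are the discrete antecedents of \eqref{e:Lambda} and \eqref{e:ROF}. Two steps of Section~\ref{s:split} adapt arguments for nonexpansive maps from \cite{Pazy,BBR}. Uniform-in-time stability estimates of the kind used in Section~\ref{s:stab} go back to \cite{HKZ}; see \cite{LLST} for fat tails.

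\medskip
\noindent{\em Organization.} Section~\ref{s:lag} sets up the Lagrangian equations and the linear estimates. Section~\ref{s:flock} proves that flocking is equivalent to $\Lambda<1$. Section~\ref{s:split} proves Theorem~\ref{t:split} and completes Theorem~\ref{t:main}. Section~\ref{s:stab} contains the two stability results.

\section{Lagrangian formulation and linear estimates}\label{s:lag}

For general data we consider
\begin{equation}\label{e:lag}
\dot X=V,\qquad \dot V(a)=\int\phi\big(X(a)-X(b)\big)\big(V(b)-V(a)\big)\dmu(b),\qquad (X,V)|_{t=0}=(a,\bu_0(a)).
\end{equation}
On the torus, $X-\mathrm{id}$ is regarded as a periodic $\R^n$-valued function. Picard's theorem and the maximum principle for $V$ give a unique global solution with $X-\mathrm{id}$ and $V$ in $C^k_b$; see \cite[Section 2.1]{LLST}. The momentum $\int V\dmu$ is conserved.

As long as $X(\cdot,t)$ is injective with positive Jacobian, the formulas $\bu\circ X=V$ and $\rho\circ X=\rho_0/\det\n X$ give the classical solution of \eqref{e:EA}. Conversely, by Liouville's formula, a classical solution has positive Jacobian. The matrix $F=\n X$ satisfies
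\begin{equation}\label{e:F}
\ddot F+m\dot F=\mathcal RF,
\end{equation}
where
\[
m(a)=\int\phi(X(a)-X(b))\dmu(b),\qquad \mathcal R(a)=\int(V(b)-V(a))\otimes\n\phi(X(a)-X(b))\dmu(b).
\]
We write $L=M|\phi|_\infty$, so that $0\le m\le L$, and $\osc_Kg=\sup_{a,b\in K}|g(a)-g(b)|$.

Let $K\supset\Omega$ be compact. A continuous function $q_*\ge0$ on $K\times\Omega$ is called \emph{linking} if any $a\in K$ and $b\in\Omega$ are joined by a chain $a=a_0,a_1,\dots,a_N=b$, with $N\ge1$, $a_i\in\Omega$ and $q_*(a_{i-1},a_i)>0$ for $i\ge1$. This property depends only on the set $\{q_*>0\}$. Under \eqref{e:C}, the function $\phi(Y(a)-Y(b))$ is linking on $\Omega\times\Omega$ for every continuous $Y:\Omega\to\DD$. This is because points of a connected set are joined by chains with arbitrarily short steps. The next lemma is Doeblin's argument.

\begin{lemma}\label{l:link}
Let $q_*$ be linking. There are $c,C,\delta>0$ such that:
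\begin{enumerate}
\item[(a)] $\iint_{A\times A^c}q_*\dmu\dmu\ge c\,\mu(A)\mu(A^c)$ for all $A\subset\Omega$;
\item[(b)] if $q(a,b,t)$ is continuous with $q_*\le q\le|\phi|_\infty$, then every continuous solution of
\begin{equation}\label{e:lin}
\dot g(a)=\int q(a,b,t)\big(g(b)-g(a)\big)\dmu(b),\qquad a\in K,
\end{equation}
satisfies $\osc_Kg(t)\le Ce^{-\delta(t-s)}\osc_Kg(s)$ for $t\ge s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q^{(j)}$ be the $j$-th iterate of $q_*$ with respect to $\mu$. The iterates are continuous. Since $\Omega=\Supp\mu$, at each point of $K\times\Omega$ one of them is positive. By compactness, $\sum_{j\le N}q^{(j)}\ge c_0>0$ for some $N$.

A chain from $A$ to $A^c$ contains a step from $A$ to $A^c$. Hence
\[
\iint_{A\times A^c}q^{(j)}\le j(M|q_*|_\infty)^{j-1}\iint_{A\times A^c}q_*,
\]
and (a) follows.

For (b) we may take $g$ scalar. If $g(s)\ge0$, then $g\ge0$ at later times, and $\p_t(e^{Lt}g)\ge\int q_*e^{Lt}g\dmu$. Iterating this inequality gives $g(a,s+1)\ge c_1\int g(s)\dmu$, with $c_1=e^{-L}c_0/N!$. Apply this to $\max_Kg(s)-g$ and to $g-\min_Kg(s)$, and add. The result is $\osc_Kg(s+1)\le(1-c_1M)\osc_Kg(s)$.
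\end{proof}

\begin{lemma}\label{l:ode}
Let $\ddot Y+m\dot Y=\mathcal RY+H$, where $m$ is scalar and
\[
\int_s^tm\ge\delta(t-s)-C_0\quad(t\ge s),\qquad|\mathcal R|\le C_0e^{-\delta t},\qquad|H|\le he^{-\delta t}.
\]
Then $|Y|+e^{\delta t/2}|\dot Y|\le C(\delta,C_0)\,(|Y(0)|+|\dot Y(0)|+h)$.
\end{lemma}

\begin{proof}
Let $y(t)=|Y(0)|+|\dot Y(0)|+h+\int_0^t|\dot Y|$. Duhamel's formula gives $\dot y=|\dot Y|\le C(1+t)e^{-\delta t}y$. Now apply Gr\"onwall's lemma.
\end{proof}

\begin{lemma}\label{l:strong}
Let $K$ be a compact set containing $\Omega$ in its interior. Suppose that $\osc_KV\le C_0e^{-\delta t}$ and that $\int_s^tm\ge\delta(t-s)-C_0$ on $K$. Suppose also that $X(\cdot,t)$ is injective on $K$, with $\det\n X\ge c>0$, for all $t$. Then the solution is classical on $X(K,t)$ and flocks strongly.
\end{lemma}

\begin{proof}
We claim that on $K$, for $1\le j\le k$, the derivatives $\n^jX$ are bounded and $\n^jV$ decay exponentially. For $j=1$ this is Lemma~\ref{l:ode} applied to \eqref{e:F}. For $|\alpha|=j>1$, the function $Y=\p^\alpha X$ solves $\ddot Y+m\dot Y=\mathcal RY+H$. Each term of $H$ is an integral of a product of derivatives of $\phi$, lower order derivatives of $X$, and one factor which is either $V(b)-V(a)$ or $\p^\beta V$ with $1\le|\beta|<j$. The claim follows by induction.

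The Jacobian is bounded below, so the derivatives of $X^{-1}$ up to order $k$ are bounded. This gives the decay of $\bu-\bar\bu$ and of $\n^j\bu$, and a uniform $C^{k-1}$ bound on $\rho$. The shifted density $\hat\rho=\rho(\cdot+t\bar\bu,t)$ satisfies $\p_t\hat\rho=-\n\cdot(\hat\rho\,(\hat\bu-\bar\bu))$, where $\hat\bu$ is shifted in the same way. The right-hand side decays exponentially in $L^\infty$. So $\hat\rho$ converges exponentially in $L^\infty$, and in $C^\gamma$ by interpolation.
\end{proof}

\section{Flocking of unidirectional solutions}\label{s:flock}

Let $\bu_0=u_0\bd$. By Galilean invariance we assume $\bar u=0$ in this section and the next. Then $X=a+\xi\bd$ and $V=v\bd$, and one integration of \eqref{e:lag} gives
\begin{equation}\label{e:first}
v=\dot\xi=u_0-\cN\xi,\qquad\xi(0)=0,\qquad\int\xi\dmu=0 .
\end{equation}
Differentiating along $\bd$, we find that $p=\det\n X=1+\bd\cdot\n\xi$ satisfies
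\begin{equation}\label{e:p}
\dot p=e_0-mp,\qquad p(0)=1 .
\end{equation}
Wherever $e_0\ge0$ we have $p>0$ and $p\ge\min\{1,e_0/L\}$. If $e_0\ge0$ everywhere, then $X(\cdot,t)$ is a local diffeomorphism at bounded distance from the identity, hence a diffeomorphism. This recovers global existence. None of the statements about $\xi$ and $v$ below uses the sign of $e_0$.

The function $G$ is non-decreasing in $s$. It satisfies $G(-z,-s)=-G(z,s)$ and $-\kappa(-z)\le G(z,s)\le\kappa(z)$. By antisymmetry,
\begin{equation}\label{e:cut}
\int_A\cN\xi\dmu=\iint_{A\times A^c}G\big(a-b,\xi(a)-\xi(b)\big)\dmu\dmu .
\end{equation}
For two functions $\xi$ and $\eta$, with $w=\xi-\eta$, we have
\begin{equation}\label{e:diff}
\begin{gathered}
\cN\eta(a)-\cN\xi(a)=\int q(a,b)\big(w(b)-w(a)\big)\dmu(b),\\
q(a,b)=\int_0^1\phi\Big(a-b+\big[\eta(a)-\eta(b)+\theta(w(a)-w(b))\big]\bd\Big)\dd\theta\in[0,|\phi|_\infty].
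\end{gathered}
\end{equation}
Finally, \eqref{e:first} is the gradient flow in $L^2(\mu)$ of the convex $C^1$ functional
\[
E(\xi)=\frac12\iint W\big(a-b,\xi(a)-\xi(b)\big)\dmu\dmu-\int u_0\xi\dmu,\qquad W(z,s)=\int_0^sG(z,\sigma)\dd\sigma .
\]
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mu)$. Then $E(\xi(t))=-\int_0^t\|v\|^2$. By \eqref{e:lag} and the evenness of $\phi$, the norm $\|v(t)\|$ is non-increasing.

The first lemma shows that a bounded equilibrium cannot tear the flock, even if the kernel is local.

\begin{lemma}\label{l:reg}
Let $\bar\xi\in L^\infty(\mu)$ solve $\cN\bar\xi=u_0$ almost everywhere. Then $\bar\xi$ agrees $\mu$-a.e.\ with a $C^k$ function on an open set $O\supset\Omega$. At every point of $O$ this function solves the equation, and
\[
\bar m(a):=\int\phi\big(\bar X(a)-\bar X(b)\big)\dmu(b)>0 .
\]
On $\T^n$ with $\phi>0$ one can take $O=\T^n$.
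\end{lemma}

\begin{proof}
Let $\bar\rho=\bar X_\#\mu$, and define
\[
f(a,s)=\int G(a-b,s-\bar\xi(b))\dmu(b)-u_0(a),\qquad(a,s)\in\DD\times\R .
\]
This function is $C^k$, and $\p_sf(a,s)=(\phi*\bar\rho)(a+s\bd)\ge0$. Let $O$ be the set of points $a$ for which $f(a,\cdot)$ has a zero at which $\p_sf>0$. By monotonicity such a zero is the only zero of $f(a,\cdot)$. By the implicit function theorem, $O$ is open and the zero is a $C^k$ function of $a$.

For $\mu$-a.e.\ $a$ we have $f(a,\bar\xi(a))=0$ and $\bar X(a)\in\Supp\bar\rho$. Any $a\in\Omega$ is a limit of such points $a_i$, and we may assume $\bar\xi(a_i)\to s$. Then $f(a,s)=0$ and $a+s\bd\in\Supp\bar\rho$. Since $\phi(0)>0$, it follows that $\p_sf(a,s)>0$. Thus $\Omega\subset O$, and the zero coincides with $\bar\xi$ almost everywhere.

On the torus with $\phi>0$ we have $\p_sf\ge M\min\phi$, so $O=\T^n$.
\end{proof}

\begin{lemma}\label{l:equiv}
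Assume \eqref{e:C}. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Lambda<1$;
\item[(b)] $\sup_t\osc_\Omega\xi(t)<\infty$;
\item[(c)] $\liminf_{t\to\infty}\osc_\Omega\xi(t)<\infty$;
\item[(d)] $\cN\bar\xi=u_0$ has a solution in $L^\infty(\mu)$.
\end{enumerate}
Moreover, $\Lambda=0$ on $\T^n$ and under \eqref{e:fat}.
\end{lemma}

\begin{proof}
On $\T^n$ and under \eqref{e:fat}, we have $\kappa(z)=\infty$ whenever $\phi(z)>0$. On the torus this holds because the line $z+s\bd$ returns to every neighborhood of $z$ at arbitrarily large times. By Lemma~\ref{l:link}(a), $\Cp(A)=\infty$ whenever $0<\mu(A)<M$. Hence $\Lambda=0$.

\medskip\noindent{\sc Step 1.} We show that (a) gives $R,c>0$ such that
\begin{equation}\label{e:trunc}
P(A)\le\iint_{A\times A^c}G(a-b,R)\dmu\dmu-c\,\mu(A)\mu(A^c)\qquad\text{for all }A .
\end{equation}
Suppose first that $\DD=\R^n$ and the tail is thin. Since $\kappa(a-b)\ge G(a-b,1)$ and the latter is linking, we have $\Cp(A)\ge c_0\mu(A)\mu(A^c)$. Therefore $P(A)\le\Cp(A)-(1-\Lambda)c_0\mu(A)\mu(A^c)$. Now \eqref{e:trunc} follows, because $G(a-b,R)\to\kappa(a-b)$ uniformly on $\Omega\times\Omega$.

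In the remaining cases fix a large $N$. By Dini's theorem, $\min\{G(a-b,R),N\phi(a-b)\}$ converges uniformly to $N\phi(a-b)$ as $R\to\infty$. So for large $R$, the integral in \eqref{e:trunc} is at least $(Nc_0-1)\mu(A)\mu(A^c)$, with $c_0>0$ independent of $N$. On the other hand,
\[
P(A)=\frac1M\iint_{A\times A^c}(u_0(a)-u_0(b))\dmu\dmu\le\frac{\osc_\Omega u_0}{M}\,\mu(A)\mu(A^c).
\]
This proves \eqref{e:trunc}.

\medskip\noindent{\sc Step 2.} We prove (a)$\Rightarrow$(b). By \eqref{e:diff}, the map $\eta\mapsto L\eta-\cN\eta$ is $L$-Lipschitz on $C(\Omega)$. So for each $\e>0$, the contraction principle gives $\eta\in C(\Omega)$ with
\[
\e\eta+\cN\eta=u_0 .
\]
Integrating, we see that $\eta$ has mean zero. We bound it independently of $\e$.

Let $\min\eta<h<\max\eta$ and $A=\{\eta>h\}$. Then $0<\mu(A)<M$ and $\int_A\eta\dmu\ge0$. By \eqref{e:cut} and \eqref{e:trunc},
\[
c\,\mu(A)\mu(A^c)\le\iint_{A\times A^c}\big[G(a-b,R)-G(a-b,\eta(a)-\eta(b))\big]\dmu\dmu .
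\]
The integrand is at most $R|\phi|_\infty$. It is non-positive unless both $a$ and $b$ lie in $S_h=\{|\eta-h|<R\}$. So the right-hand side is at most $R|\phi|_\infty\,\mu(S_h)\min\{\mu(A),\mu(A^c)\}$, and
\[
\mu(S_h)\ge\frac{cM}{2R|\phi|_\infty}.
\]
Since $\int_\R\mu(S_h)\dd h=2RM$, we conclude that $|\eta|_\infty\le\osc_\Omega\eta\le B:=4R^2|\phi|_\infty/c$.

By \eqref{e:diff}, the difference $\xi-\eta$ solves an equation of the form \eqref{e:lin} with the source $\e\eta$ added. The maximum principle gives $|\xi(t)-\eta|\le B(1+\e t)$ on $\Omega$. Letting $\e\to0$ with $t$ fixed, we obtain $|\xi(t)|\le2B$.

\medskip\noindent{\sc Step 3.} Clearly (b)$\Rightarrow$(c). Assume (c), so that $\xi(t_i)$ is bounded in $L^\infty(\mu)$ along some $t_i\to\infty$. Then $E(\xi(t_i))$ is bounded, so $\int_0^\infty\|v\|^2<\infty$ and $\|v(t)\|\to0$. By convexity,
\[
E(\eta)\ge E(\xi(t_i))-\langle v(t_i),\eta-\xi(t_i)\rangle\qquad\text{for all }\eta\in L^2(\mu).
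\]
By weak lower semicontinuity, any weak-$*$ limit point of $\xi(t_i)$ minimizes $E$. This gives (d).

\medskip\noindent{\sc Step 4.} For (d)$\Rightarrow$(a) only thin tails need to be considered. Then $\kappa$ is bounded, and $\kappa(z)-G(z,s)=\kappa(z+s\bd)$. By \eqref{e:cut},
\[
\Cp(A)-P(A)=\iint_{A\times A^c}\kappa\big(\bar X(a)-\bar X(b)\big)\dmu\dmu .
\]
By Lemma~\ref{l:reg}, $\bar X$ is continuous on $\Omega$. Hence the integrand dominates the linking function $G(\bar X(a)-\bar X(b),1)$. The integral is therefore at least $c\,\mu(A)\mu(A^c)\ge c'\Cp(A)$, and $\Lambda<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} for $\Lambda<1$]
Let $\bar\xi$ be any bounded equilibrium of mean zero, extended to $O$ by Lemma~\ref{l:reg}. Fix a compact set $K$ with $\Omega\subset K\subset O$. By \eqref{e:C}, and since $\bar m>0$ on $K$, the function $\phi(\bar X(a)-\bar X(b))$ is linking on $K\times\Omega$.

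The difference $w=\xi-\bar\xi$ solves \eqref{e:lin}, with $q$ given by \eqref{e:diff}. The maximum principle gives $\osc_Kw\le\osc_K\bar\xi$. Consequently
\[
q(a,b,t)\ge q_*(a,b):=\min_{|s|\le\osc_K\bar\xi}\int_0^1\phi\big(\bar X(a)-\bar X(b)+\theta s\bd\big)\dd\theta .
\]
The function $q_*$ is continuous, and it is positive wherever $\phi(\bar X(a)-\bar X(b))>0$. So it is linking, and Lemma~\ref{l:link}(b) applies. Since $w$ has mean zero and $v=\dot w$, we obtain
\begin{equation}\label{e:conv}
|\xi-\bar\xi|+|v|+|m-\bar m|\le Ce^{-\delta t}\qquad\text{on }K .
\end{equation}
In particular $\bar\xi$ is unique.

If $e_0>0$ on $\Omega$, take for $K$ a neighborhood of $\Omega$ on which $e_0>0$. By \eqref{e:p} and \eqref{e:conv}, Lemma~\ref{l:strong} applies and gives strong flocking. If instead $e_0(a)=0$ for some $a\in\Omega$, then
\[
\bd\cdot\n u(X(a,t),t)=\dot p/p=-m\to-\bar m(a)<0,
\]
and strong flocking fails.
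\end{proof}

\section{Limiting velocities and resolution into flocks}\label{s:split}

In this section $\DD=\R^n$ and $\int_0^\infty\phi<\infty$. We put $D=\diam\Omega$.

\begin{proof}[Proof of the first part of Theorem~\ref{t:split}]
The functional $T$ is convex, continuous and positively homogeneous on $L^2(\mu)$. So \eqref{e:ROF} has a unique minimizer, characterized by
\begin{equation}\label{e:opt}
\langle u_0-v_\infty,g\rangle\le T(g)\quad\text{for all }g,\qquad\langle u_0-v_\infty,v_\infty\rangle=T(v_\infty).
\end{equation}
Taking $g=\pm1$ shows that $v_\infty$ has mean zero. It therefore is constant if and only if $\langle u_0,g\rangle\le T(g)$ for all $g$. This is equivalent to $\Lambda\le1$, by the layer cake formulas
\[
\langle u_0,g\rangle=\int_\R P(\{g>h\})\dd h,\qquad T(g)=\int_\R\Cp(\{g>h\})\dd h .
\]

\medskip\noindent{\sc Step 1: convergence in $L^2$} (compare \cite{Pazy}). The bounds on $G$ give $\langle\cN\xi,g\rangle\le T(g)$ for all $g$. By \eqref{e:opt}, it follows that $\langle v,v_\infty\rangle\ge\|v_\infty\|^2$. Hence
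\[
\|v-v_\infty\|^2\le\|v\|^2-\|v_\infty\|^2 .
\]
Let $\ell=\lim\|v(t)\|$. It suffices to show that $\ell\le\|v_\infty\|$. As $|s|\to\infty$, we have $W(z,s)=\kappa(z)s_++\kappa(-z)s_-+o(|s|)$, uniformly for $|z|\le D$. Since $|\xi|\le t|u_0|_\infty$, we find
\[
-\ell^2t\ge E(\xi(t))\ge T(\xi)-\langle u_0,\xi\rangle-o(t)\ge-\langle v_\infty,\xi\rangle-o(t)\ge-\|v_\infty\|\,\ell t-o(t).
\]
Thus $\ell\le\|v_\infty\|$, and $v(t)\to v_\infty$ in $L^2(\mu)$.

\medskip\noindent{\sc Step 2: a one-sided Lipschitz bound.} For $|z|\le D$ and $|\sigma|\ge2D$, the radius $|z+\sigma\bd|$ varies with $\sigma$ at speed at least $1/3$. Since $\phi$ is radially non-increasing,
\[
|\n_zG(z,s)|\le\int_\R|\n\phi(z+\sigma\bd)|\dd\sigma\le4D|\n\phi|_\infty+6\phi(0).
\]
So $u_0(a)-\int G(a-b,s-\xi(b,t))\dmu(b)$ is Lipschitz in $a\in\Omega$, uniformly in $s$ and $t$. It is non-increasing in $s$, and it equals $v(a,t)$ at $s=\xi(a,t)$. Therefore, for $a,b\in\Omega$,
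\begin{equation}\label{e:one}
\xi(a,t)\ge\xi(b,t)\quad\Longrightarrow\quad v(a,t)\le v(b,t)+C_1|a-b| .
\end{equation}
It follows that $\xi(\cdot,t)/t$ is $C_1$-Lipschitz on $\Omega$. It converges to $v_\infty$ in $L^2(\mu)$, and $\Omega=\Supp\mu$. Hence $v_\infty$ is Lipschitz and $\xi/t\to v_\infty$ uniformly on $\Omega$.

\medskip\noindent{\sc Step 3: control near a level set.} Fix $\e>0$ and a number $c$ which is not a local minimum value of $v_\infty$ on $\Omega$. This excludes only countably many $c$. We claim that there are $\eta,t_0>0$ such that
\begin{equation}\label{e:layer}
v(a,t)\le c+\e\qquad\text{if }c\le v_\infty(a)\le c+\eta\text{ and }t\ge t_0 .
\end{equation}
Let $v_\infty(a_0)=c$, and let $B$ be the open ball of radius $\e/(2C_1)$ about $a_0$. There is a set $U\subset B\cap\Omega$ of positive measure with $\sup_Uv_\infty<c$. For large $t$, we have $\xi(a,t)\ge\xi(b,t)$ for all $b\in U$ and all $a\in B\cap\Omega$ with $v_\infty(a)\ge c$. Average \eqref{e:one} over $b\in U$ and use Step 1. This gives $v(a,t)\le c+\e$ for all such $a$ and all large $t$. Finitely many of these balls cover $\{v_\infty=c\}$, and they cover $\{c\le v_\infty\le c+\eta\}$ if $\eta$ is small. The claim follows.

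\medskip\noindent{\sc Step 4: uniform convergence.} Suppose that $A=\{v_\infty\le c\}$ is non-empty. We show that $\limsup_t\max_Av\le c+\e$, by localizing an argument of \cite{BBR}. Set
\[
v^0=v,\qquad v^\tau(t)=\frac{\xi(t+\tau)-\xi(t)}\tau\quad(\tau>0),\qquad S^\tau(t)=\max\Big\{c+\e,\ \max_Av^\tau(t)\Big\}.
\]
Each $v^\tau$ solves an equation \eqref{e:lin}, by \eqref{e:lag} or \eqref{e:diff}. Increase $t_0$ so that $\xi(b,t)-\xi(a,t)\ge\eta t/2$ whenever $t\ge t_0$, $a\in A$ and $v_\infty(b)>c+\eta$. For such pairs, $q(a,b,t)\le\phi((\eta t/2-D)_+)$ for every $\tau$. For all other $b$ we have $v^\tau(b,t)\le S^\tau(t)$, by \eqref{e:layer}. Hence
\begin{equation}\label{e:S}
\dot v^\tau(a,t)\le L\big(S^\tau(t)-v^\tau(a,t)\big)+\beta(t),\qquad a\in A,\ t\ge t_0,
\end{equation}
where $\beta(t)=2M|u_0|_\infty\,\phi((\eta t/2-D)_+)$ is integrable and tends to zero. By Gr\"onwall's lemma,
\begin{equation}\label{e:almost}
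S^\tau(t)\le S^\tau(s)+\int_s^\infty\beta,\qquad t\ge s\ge t_0,\ \tau\ge0 .
\end{equation}
In particular, $S^0(t)$ has a limit $S$.

Suppose that $S>c+\e$, and fix $\tau>0$. For large $t$ choose $a_t\in A$ with $v(a_t,t+\tau)=S^0(t+\tau)$. By \eqref{e:S}, the function $y=S-v(a_t,\cdot)$ satisfies $\dot y\ge-Ly-o(1)$ on $[t,t+\tau]$, and $y(t+\tau)=o(1)$, as $t\to\infty$. Integrating backward gives $y\le o(1)$ on $[t,t+\tau]$. Therefore $\liminf_tS^\tau(t)\ge S$, and \eqref{e:almost} yields
\[
S\le S^\tau(s)+\int_s^\infty\beta .
\]
As $\tau\to\infty$, Step 2 gives $S^\tau(s)\to c+\e$. Letting $s\to\infty$ we get $S\le c+\e$, a contradiction.

Now apply this bound to finitely many admissible levels $c$, spaced at most $\e$ apart and spanning the range of $v_\infty$. We obtain $\limsup_t\max_\Omega(v-v_\infty)\le2\e$, for every $\e>0$. The lower bound follows on replacing $(\bd,u_0)$ by $(-\bd,-u_0)$.
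\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:main}]
If $\Lambda\ge1$, then $\DD=\R^n$ and the tail is thin. By Lemma~\ref{l:equiv}, $\osc_\Omega\xi(t)\to\infty$. Hence $\cD(t)\to\infty$ and $\int_0^\infty\cA=\infty$. By what was just proved, $\cA(t)$ and $\cD(t)/t$ both tend to $\osc_\Omega v_\infty$. This number vanishes for $\Lambda=1$ and is positive for $\Lambda>1$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{t:split}]
Write $\mu^2=\mu\otimes\mu$ and $J_t(a,b)=G(a-b,\xi(a,t)-\xi(b,t))$.

\medskip\noindent{\sc Step 1: $J_t$ converges in $L^1(\mu^2)$.} Fix $s$ and $t$. Put $w=\xi(t)-\xi(s)$, $Z=J_t-J_s$ and $\theta(a)=\mu\{w<w(a)\}$. The function $Z$ is antisymmetric and uniformly bounded, and $\int Z(a,b)\dmu(b)=v(a,s)-v(a,t)$. Both $Z(a,b)$ and $\theta(a)-\theta(b)$ have the sign of $w(a)-w(b)$ or vanish. Testing with $\theta$ therefore gives
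\[
\frac12\iint|Z|\,|\theta(a)-\theta(b)|\dmu\dmu\le M\|v(t)-v(s)\|_{L^1(\mu)} .
\]
Fix $a$ and $\eta>0$. The set of $b$ with $w(b)<w(a)$ and $\theta(a)-\theta(b)\le\eta$ is an increasing union of sets $\{w(b)\le w<w(a)\}$, each of measure at most $\eta$. So this set has measure at most $\eta$. Since $Z=0$ where $w(a)=w(b)$, we obtain
\[
\|J_t-J_s\|_{L^1(\mu^2)}\le\frac{2M}\eta\|v(t)-v(s)\|_{L^1(\mu)}+C\eta .
\]
Thus $J_t$ is Cauchy. Call its limit $J_\infty$.

\medskip\noindent{\sc Step 2: the limiting graph.} Let $\Gamma$ be the symmetric set
\[
\Gamma=\{(a,b)\in\Omega\times\Omega:-\kappa(b-a)<J_\infty(a,b)<\kappa(a-b)\}.
\]
For each $z$, the set $\{s:\phi(z+s\bd)>0\}$ is an open interval, possibly empty. Across it, $G(z,\cdot)$ increases strictly from $-\kappa(-z)$ to $\kappa(z)$. Arguing along almost everywhere convergent subsequences, we deduce two facts:
\begin{itemize}
\item on $\Gamma$, the difference $\xi(a,t)-\xi(b,t)$ converges in measure to a finite limit;
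\item off $\Gamma$, $\phi(X(a,t)-X(b,t))\to0$ in measure.
\end{itemize}

\medskip\noindent{\sc Step 3: the flocks.} Let $\Gamma_a=\{b:(a,b)\in\Gamma\}$. Choose sets $B_i$ of positive measure whose indicators are dense in $L^1(\mu)$ among all indicators. The sets
\[
A_i=\{a:\mu(\Gamma_a\triangle B_i)<\mu(B_i)/4\}
\]
cover $\{a:\mu(\Gamma_a)>0\}$. We discard those that are null. For $a,a'\in A_i$ we have $\mu(\Gamma_a\cap\Gamma_{a'})\ge\mu(B_i)/2$. With $w$ as in Step 1, the triangle inequality through points of $\Gamma_a\cap\Gamma_{a'}$ gives
\[
\tfrac12\mu(B_i)\,\mu^2\{(a,a')\in A_i^2:|w(a)-w(a')|>2\e\}\le2M\mu^2\{(a,b)\in\Gamma:|w(a)-w(b)|>\e\}.
\]
The right-hand side tends to zero as $s,t\to\infty$. So $\xi(a,t)-\xi(a',t)$ converges in measure on $A_i^2$. Passing to an almost everywhere convergent subsequence and fixing a generic $a'$, we see that the limit has the form $\zeta_i(a)-\zeta_i(a')$. Let $\sigma_i(t)$ be a median of $\xi(t)-\zeta_i$ on $A_i$. Then $\xi(t)-\sigma_i(t)\to\zeta_i$ in measure on $A_i$.

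Call two indices $i,i'$ equivalent if $\sigma_i-\sigma_{i'}$ has a finite limit. This is the case if $\mu(A_i\cap A_{i'})>0$, and also if $\mu^2(\Gamma\cap(A_i\times A_{i'}))>0$. Let the sets $\Omega_j$, $j\ge1$, be the unions of the $A_i$ over the equivalence classes. Let $s_j$ be one of the shifts $\sigma_i$ in the $j$-th class, and let $\Omega_0$ be the rest of $\Omega$.

The sets $\Omega_j$ are disjoint up to null sets. On $\Omega_j$, the function $\xi(t)-s_j(t)$ converges in measure to a finite limit $\bar\xi_j$. This gives the weak convergence, with $\bar\rho^j=(\mathrm{id}+\bar\xi_j\bd)_\#(\mu|_{\Omega_j})$. It also gives $s_j/t\to v_\infty$ a.e.\ on $\Omega_j$.

Up to a null set, $\Gamma\subset\bigcup_{j\ge1}\Omega_j\times\Omega_j$. By Step 2, $\int(\phi*\rho^i)\rho^j\to0$ for $i\ne j$ and for $i=j=0$. Since $\phi(0)>0$, the case $i=j=0$ gives dispersion on small balls, and hence on balls of any fixed radius. If $\phi>0$, the case of distinct $i,j\ge1$ forces $|s_i-s_j|\to\infty$.
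\end{proof}

\section{Stability under multi-dimensional perturbations}\label{s:stab}

\begin{proof}[Proof of Theorem~\ref{t:stab}]
We may assume $\bar u=0$ for the reference solution $X$. Take $r$ so small that $K\subset O$; on the torus, $O=\T^n$ by hypothesis and Lemma~\ref{l:reg}. Then \eqref{e:conv} holds on $K$, with a rate that we now call $\delta_0$. All oscillations below are taken over $K$.

To a solution of \eqref{e:lag} whose density is supported in $K$ we associate the operator
\[
\cL(t)g(a)=\int\phi(X(a,t)-X(b,t))(g(b)-g(a))\dmu(b)
\]
on $C(K)$, and its propagator $\mathcal U(t,s)$. For two such solutions,
\begin{equation}\label{e:LL}
\begin{gathered}
|(\cL^1-\cL^2)g|_\infty\le C\Delta\osc g,\qquad|m^1-m^2|\le C\Delta,\\
\text{where }\Delta=\osc(X^1-X^2)+\|\rho_0^1-\rho_0^2\|_{L^1}.
\end{gathered}
\end{equation}
Let $\bar\cL$ be the operator built from $\bar X$ and $\mu$. By Lemmas~\ref{l:link} and~\ref{l:reg}, there is $\delta>0$ such that $\osc e^{t\bar\cL}g\le Ce^{-2\delta t}\osc g$ and $\bar m\ge2\delta$ on $K$.

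\medskip\noindent{\sc Step 1: uniform damping.} Let $\tilde X$ have data satisfying \eqref{e:close} with $\e_0\le\eta$. Suppose that $\osc(\tilde X-X)\le\eta$ on $[0,t_1]$. By \eqref{e:LL} and \eqref{e:conv}, $\tilde\cL(t)$ and $\tilde m$ differ from $\bar\cL$ and $\bar m$ by at most $C(\eta+e^{-\delta_0t})$. Fix $\eta$ small. Duhamel's formula and Gr\"onwall's lemma then give
\begin{equation}\label{e:damp}
\osc\tilde{\mathcal U}(t,s)g\le Ce^{-\delta(t-s)}\osc g,\qquad\int_s^t\tilde m\ge\delta(t-s)-C,\qquad0\le s\le t\le t_1,
\end{equation}
with $C$ independent of $t_1$. In particular $\osc\tilde V\le Ce^{-\delta t}$. The reference solution itself satisfies \eqref{e:damp} for all time.

Consider two solutions that satisfy \eqref{e:damp} on $[0,t_1]$. Let $\e'$ be the distance between their data in $L^1\times C^1(K)$. Then
\[
\p_t(V^1-V^2)=\cL^1(V^1-V^2)+(\cL^1-\cL^2)V^2 .
\]
Put $y(t)=\e'+\int_0^t\osc(V^1-V^2)$, so that $\Delta\le y$. Duhamel's formula gives $\dot y\le C(1+t)e^{-\delta t}y$. Hence
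\begin{equation}\label{e:lip}
\osc(X^1-X^2)+e^{\delta t/2}\osc(V^1-V^2)\le C\e'\qquad\text{on }[0,t_1].
\end{equation}
Apply this to $\tilde X$ and $X$, and choose $\e_0$ with $C\e_0<\eta$. By continuity, \eqref{e:damp} holds for all time and all data satisfying \eqref{e:close}.

On the torus with $\phi>0$, estimate \eqref{e:damp} holds for all data, with $\delta$ equal to the mass times $\min\phi$. No reference solution is needed in that case. The rest of the proof uses only \eqref{e:damp} and \eqref{e:lip}.

\medskip\noindent{\sc Step 2: the Jacobian.} Let $X^\circ$ be the unidirectional solution with data $(\tilde\rho_0,\tilde u_0\bd)$. Both $X^\circ$ and $\tilde X$ satisfy \eqref{e:damp}, and \eqref{e:lip} holds for this pair with $\e'=\e$. Thus $|\tilde m-m^\circ|\le C\e$ and $|\tilde{\mathcal R}-\mathcal R^\circ|\le C\e e^{-\delta t/2}$. Lemma~\ref{l:ode} gives $|F^\circ|+e^{\delta t/2}|\dot F^\circ|\le C$. The difference $Y=\tilde F-F^\circ$ solves
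\[
\ddot Y+\tilde m\dot Y=\tilde{\mathcal R}Y+(m^\circ-\tilde m)\dot F^\circ+(\tilde{\mathcal R}-\mathcal R^\circ)F^\circ,\qquad Y(0)=0,\quad\dot Y(0)=\n\bw .
\]
A second application of Lemma~\ref{l:ode} yields, on $K$ and for all time,
\begin{equation}\label{e:jac}
|Y|+e^{\delta t/4}|\dot Y|\le C\e,\qquad|\det\tilde F-p^\circ|\le C\e .
\end{equation}
Here $p^\circ=\det F^\circ$ solves $\dot p^\circ=\tilde e_0-m^\circ p^\circ$, with $0\le m^\circ\le\tilde L:=|\phi|_\infty\int\tilde\rho_0$.

\medskip\noindent{\sc Step 3: the supercritical region.} Let $a\in K_0$ satisfy $\tilde e_0(a)<-C_*\e$. As long as $p^\circ(a,t)\ge\tilde e_0(a)/(2\tilde L)$, we have $\dot p^\circ\le\tilde e_0(a)/2$. So $p^\circ$ reaches the value $\tilde e_0(a)/(2\tilde L)$ in finite time. If $C_*$ is large, then \eqref{e:jac} shows that $\det\tilde F(a,t)<0$ at that time. The solution cannot have remained classical.

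\medskip\noindent{\sc Step 4: the subcritical region.} Now $p^\circ\ge\min\{1,e_*/\tilde L\}\ge ce_*$ on $K$. If $C_*$ is large, \eqref{e:jac} gives $\det\tilde F\ge ce_*/2$. On the torus, it follows that $\tilde X(\cdot,t)$ is a diffeomorphism.

On $\R^n$ we must check injectivity on $K_0$. We claim that
\begin{equation}\label{e:bilip}
|X^\circ(a)-X^\circ(b)|\ge ce_*|a-b|,\qquad a,b\in K_0 .
\end{equation}
Let $h$ be the component of $a-b$ orthogonal to $\bd$. Then $|X^\circ(a)-X^\circ(b)|\ge|h|$, which settles the case $|h|\ge r$. If $|h|<r$, put $a'=b+h$. The segment $[b,a']$ lies in $K$, so $|X^\circ(a')-X^\circ(b)|\le C|h|$. The segment $[a,a']$ is parallel to $\bd$ and lies in the convex hull of $K$, where $p^\circ>0$. Its part within distance $r$ of $a$ lies in $K$. Hence
\[
|X^\circ(a)-X^\circ(a')|\ge ce_*\min\{r,|a-a'|\}.
\]
These three inequalities prove \eqref{e:bilip}, since $K$ is bounded.

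The map $\tilde X-X^\circ$ is $C\e$-Lipschitz on $K_0$. For $|a-b|<r$ this follows from \eqref{e:jac}, and for $|a-b|\ge r$ from \eqref{e:lip}. So $\tilde X$ is injective on $K_0$ if $C_*$ is large.

In both geometries, Lemma~\ref{l:strong} now gives global regularity and strong flocking. Finally, $V^\circ$ is parallel to $\bd$, so $|\n\tilde V^\perp|\le|\dot Y|$. Together with $|\tilde F^{-1}|\le C/e_*$ and \eqref{e:jac}, this gives the bound on $\n\tilde\bu^\perp$, with rate $\delta/4$.
\end{proof}

\begin{remark}
On $\R^n$, under \eqref{e:C}, every strongly flocking unidirectional solution is therefore stable under all small $L^1\times C^1$ perturbations with density supported near $\Omega$. Indeed, choose $r$ so that $e_0>0$ on $K$. Define $\tilde u_0$ by integrating $\bd\cdot\n(\tilde u_0-u_0)=-\phi*(\tilde\rho_0-\rho_0)$ along $\bd$ and cutting off far away. Then $\tilde e_0=e_0$ on the convex hull of $K$, and the rest of the perturbation goes into $\bw$.
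\end{remark}

\begin{remark}\label{r:sharp}
For no kernel on $\T^2=(\R/2\pi\mathbb Z)^2$ can $C_*\e$ be replaced by $o(\e)$, in either part of Theorem~\ref{t:stab}. Take $\tilde\rho_0$ constant with $\phi*\tilde\rho_0=1$, and for small $\eta\ne0$ let
\[
\bd=(1,0),\qquad\tilde u_0=-(1-\eta)\sin(x_1+x_2),\qquad\bw=(0,-2\eta\sin(x_1+x_2)).
\]
Then $\min\tilde e_0=\eta$ and $\e\approx|\eta|$. The full field is unidirectional along $(1-\eta,2\eta)$, and for that direction the minimum of $e_0$ is $-\eta$. So the solution blows up for $\eta>0$ and is global for $\eta<0$.

The loss cannot be avoided by adding $\n\cdot\bw$ to $\tilde e_0$. For constant $\phi$ with $\phi*\tilde\rho_0=1$, we have $\tilde F=I+(1-e^{-t})\n\tilde\bu_0$. Take $\tilde u_0=-(1-\eta)\sin x_1+\sin x_2$ and $\bw=(0,2\eta\sin x_1)$, with $\eta>0$. Then $\n\cdot\bw=0$ and $\min\tilde e_0=\eta$, but $\det\tilde F(0,t)\to-\eta$.
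\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:open}]
We may assume $\bar u=0$ for the reference solution. View each perturbed solution in the frame where its momentum vanishes; this changes its data by $O(\e_0)$. For any of these solutions of \eqref{e:lag}, set
\[
H(t)=\int\Big(\frac{V\cdot X}t-\frac{|X|^2}{2t^2}\Big)\dmu\le\frac12\int|V|^2\dmu\le\frac12M\cA(t)^2 .
\]
Write $[X]=X(a)-X(b)$ and $[V]=V(a)-V(b)$. A direct computation gives
\[
\dot H=\frac1t\int\Big|V-\frac Xt\Big|^2\dmu-\frac1{2t}\iint\phi([X])\,[V]\cdot[X]\dmu\dmu .
\]
The energy identity gives $\int_0^\infty\iint\phi([X])|[V]|^2\le\int|\bu_0|^2\dmu$. For $t\ge1$ we have $|[X]|\le Bt$, with $B$ uniform over the data considered. Also $r^2\phi(r)\le2\int_0^rs\phi(s)\dd s$. By the Cauchy--Schwarz inequality, for $t\ge t_1\ge1$,
\[
H(t)\ge H(t_1)-\omega(t_1),\qquad\omega(t_1)=C\Big(\int_{t_1}^\infty\frac1{\tau^2}\int_0^{B\tau}s\phi(s)\dd s\dd\tau\Big)^{1/2}.
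\]
By Fubini's theorem, the double integral is at most $B\int_0^\infty\phi$. Hence $\omega(t_1)\to0$ as $t_1\to\infty$.

For the reference solution, Section~\ref{s:split} gives $H(t)\to h:=\frac12\|v_\infty\|^2$, and $h>0$ because $\Lambda>1$. Fix $t_1$ with $H(t_1)-\omega(t_1)>h/2$. On $[0,t_1]$, solutions of \eqref{e:lag} depend continuously on the data in $L^1\times L^\infty(K)$, by Gr\"onwall's lemma. So for small $\e_0$, every perturbed solution satisfies $\tilde H(t)\ge h/4$ for all $t\ge t_1$. Since $\tilde\cA$ is non-increasing, it is bounded below for all time.
\end{proof}

\end{document}
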